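\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{The Harer--Zagier formula for any number of faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-point Harer--Zagier function counts the gluings of $k$ polygons into a connected surface, in all genera. Morozov and Shakirov computed it for $k=2$, guessed its even part for $k=3$, asked for a formula valid for all $k$, and conjectured that it is always an elementary function. We express it, for every $k$, as a sum over trees of integrals of explicit rational functions over a cube. For $k=3$ we evaluate the integrals and prove the guessed formula. For every $k\geq4$ we disprove the conjecture: the function is not even Liouvillian, and each linear differential equation for it, in the variable conjugate to the matrix size, has an absolutely irreducible factor of order at least $\lfloor k/2\rfloor$.
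\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Statements of the main results}

\subsection{Harer--Zagier functions}
Let $H$ be a random $N\times N$ Hermitian matrix with density proportional to $e^{-\tr H^2/2}$. For $a=(a_1,\dots,a_k)$ consider the joint cumulant
$$
W_a(N)=\bigl\langle \tr H^{a_1}\cdots\tr H^{a_k}\bigr\rangle_{\rm conn}\,.
$$
It vanishes unless $|a|=a_1+\dots+a_k$ is even. For positive $a_j$ it is a polynomial in $N$. The coefficient of $N^{|a|/2+2-k-2g}$ is the number of ways to glue $k$ polygons, with $a_1,\dots,a_k$ labelled sides, into a connected oriented surface of genus~$g$.

\begin{defi}[\cite{MS1}]
Put $\nu(2n)=(2n-1)!!$ and $\nu(2n+1)=(2n+1)!!$. The \emph{$k$-point Harer--Zagier function} is
$$
\varphi_k(z;\lambda)=\sum_{N\geq1}\lambda^N\sum_{a_1,\dots,a_k\geq0}W_a(N)\prod_{j=1}^k\frac{z_j^{a_j}}{\nu(a_j)}\,.
$$
For $\ve\in\{0,1\}^k$ with $|\ve|$ even, its \emph{component} $\varphi^\ve$ is the sum of the terms with $a\equiv\ve\pmod 2$.
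\end{defi}

Throughout the paper we use multi-index notation and write
$$
c=\frac{1+\lambda}{1-\lambda}\,,\qquad y_j=z_j^2\,.
$$
The formula of Harer and Zagier \cite{HZ} and its two-point analogue, due to Morozov and Shakirov \cite{MS1}, are
\begin{equation}\label{known}
\varphi_1=\frac{\lambda}{(1-\lambda)^2}\,\frac1{1-cy_1}\,,\qquad
\varphi^{(1,1)}=\frac{\lambda}{(1-\lambda)^2}\,
\frac{\arctan\bigl(z_1z_2/\sqrt{1-c(y_1+y_2)}\,\bigr)}{\sqrt{1-c(y_1+y_2)}}\,.
\end{equation}
The component $\varphi^{(0,0)}$ was also found in \cite{MS1}, where it was asked whether $\varphi_k$ is always elementary. The paper \cite{MS2} proposed a formula for $\varphi^{(0,0,0)}$ on the basis of computer experiments. It posed the problem of deriving $\varphi_k$ for $k\geq3$, and conjectured that every $\varphi_k$ is an elementary function built from arctangents. Elementarity is asserted again in \cite[Section~5]{MPS}.

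Other generating series of the $W_a(N)$ are understood for all $k$. There are the contour integrals of Br\'ezin and Hikami \cite{BrH}, the determinantal and matrix-resolvent formulas of \cite{BE,DY}, and the genus-by-genus formulas of \cite{BDKS}; see \cite{MO} for recent work on correlators of exponentials. On the combinatorial side, Goulden and Slofstra \cite{GS} treated two polygons, and Chan \cite{Ch} treated gluings whose adjacency graph is a tree. To our knowledge, none of these approaches has produced $\varphi_k$ for any $k\geq3$, or decided the conjecture.

\subsection{The $k$-point function as a sum over trees}
Let $T$ be a tree with vertex set $\{1,\dots,k\}$. We root it at $1$ and denote the parent of $j\neq1$ by $p(j)$.

\begin{defi}\label{defU}
The skew-symmetric matrix $(u_{ij})$ of $T$ is defined as follows. If $\{i,j\}$ is an edge of $T$ and $i<j$, then $u_{ij}$ is an independent variable. If $\{i,j\}$ is not an edge, adding it to $T$ creates a cycle. Orient this cycle so that its lexicographically smallest edge runs from the smaller to the larger endpoint. Put $u_{ij}=1$ if $\{i,j\}$ then runs from $i$ to $j$, and $u_{ij}=-1$ otherwise.
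\end{defi}

We write $\int_T$ for the average over the cube $[-1,1]^{k-1}$ in the independent variables. Set
$$
M=(c+u_{ij})_{i,j=1}^k\,,\quad Y={\rm diag}(y_1,\dots,y_k)\,,\quad
\Delta=\det(1-YM)\,,\quad G=2\,(1-YM)^{-1}Y .
$$
Given $\ve$, there is exactly one set $S$ of edges of $T$ in which each vertex $j$ has degree congruent to $\ve_j$ modulo~$2$. Write this degree as $2r_j+\ve_j$, and define multi-indices $\alpha,\beta$ by
\begin{equation}\label{ab}
\alpha=r+\sum_{j\neq1,\ \{j,p(j)\}\notin S}\be_j\,,\qquad
\beta=r+\sum_{j\neq1,\ \{j,p(j)\}\notin S}\be_{p(j)}\,,
\end{equation}
where the $\be_j$ are the unit vectors. Finally, $G[\alpha|\beta]$ denotes the square matrix obtained by taking the $i$-th row of $G$ exactly $\alpha_i$ times and the $j$-th column exactly $\beta_j$ times. The permanent of the empty matrix is~$1$.

\begin{thm}\label{thmtree}
For all $k\geq1$ and all $\ve$,
\begin{equation}\label{main}
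\varphi^\ve=\frac{\lambda}{(1-\lambda)^2}\;z^\ve\,\sum_T\int_T\frac{\per G[\alpha|\beta]}{\Delta}\,.
\end{equation}
\end{thm}

If all polygons are even, then $S$ is empty and the numerator is $\per\,(G_{i,p(j)})_{i,j=2}^k$. The coefficients of \eqref{main} are as follows.

\begin{cor}\label{corcoef}
Write $a=2n+\ve$. Then
\begin{equation}\label{coef}
\sum_{N\geq1}W_a(N)\,\lambda^N=\frac{\lambda}{(1-\lambda)^2}\;\frac{a!}{2^{|a|/2-k+1}}\,
\sum_T\int_T\frac{\per M[n-\beta\,|\,n-\alpha]}{(n-\beta)!\,(n-\alpha)!}\,,
\end{equation}
where the trees for which $n-\alpha$ or $n-\beta$ has a negative entry are omitted.
\end{cor}

\noindent Both statements are proved in Section~\ref{sectree}.

\begin{example}\label{ex}
For $k=1$ we have $\Delta=1-cy_1$. For $k=2$ we have $\Delta=1-c(y_1+y_2)+u^2y_1y_2$, and
$$
\varphi^{(1,1)}=\frac{\lambda}{(1-\lambda)^2}\int_0^1\frac{z_1z_2\,du}{\Delta}\,,\qquad
\varphi^{(0,0)}=\frac{\lambda}{(1-\lambda)^2}\int_0^1\frac{2c\,y_1y_2\,du}{\Delta^2}\,.
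$$
This recovers \eqref{known}. For $a=(3,3,3,1)$, three stars and six paths contribute to \eqref{coef}. The sum over trees is $18c^2-3$, which gives $W_a(N)=648N^3+162N$.
\end{example}

\subsection{The three-point function}
For $\{i,j,l\}=\{1,2,3\}$ put
$$
\delta=1-c(y_1+y_2+y_3)\,,\quad b_i=1-cy_i\,,\quad A_i=\delta+y_i(y_j+y_l)\,,\quad B_i=y_jy_lb_i\,,
$$
$$
I_i=\int_0^1\frac{dt}{A_i+B_it^2}=\frac{\arctan\sqrt{B_i/A_i}}{\sqrt{A_iB_i}}\,.
$$
The sum $\Omega=A_i+B_i$ does not depend on $i$. Up to permutations of the variables, $\varphi_3$ has two components.

\begin{thm}\label{thmthree}
We have
\begin{align}
\varphi^{(0,1,1)}&=\frac{\lambda}{(1-\lambda)^2}\,\frac{y_1z_2z_3}{\delta}\,
\bigl[(b_1-\delta)I_1+b_2I_2+b_3I_3\bigr]\,,\label{mixed}\\
\varphi^{(0,0,0)}&=\frac{\lambda}{(1-\lambda)^2}\,\frac{c\,y_1y_2y_3}{\delta^2}\,
\biggl[\,\sum_{i=1}^3\Bigl(2b_i-\delta+\frac{\delta b_i}{A_i}\Bigr)I_i
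+\frac\delta\Omega\Bigl(\sum_{i=1}^3\frac{b_i}{A_i}-1\Bigr)\biggr].\label{even}
\end{align}
\end{thm}

\noindent The proof, in Section~\ref{secthree}, is an application of Stokes' theorem.

Formula \eqref{even} is the one conjectured in \cite{MS2}. In the variables $s_i=cy_i$ and $\tau^2=1/(c^2\delta)$, the bracket multiplied by $\delta$ is the function $f(\tau\,|\,s_1,s_2,s_3)$ of \cite[eq.~(30)]{MS2}. The arctangent terms agree directly, and the rational terms agree because
$$
\frac\delta\Omega\Bigl(\sum_i\frac{b_i}{A_i}-1\Bigr)
=\frac{(y_1+y_2)(y_1+y_3)(y_2+y_3)}{y_1y_2y_3\,\Omega}-\sum_i\frac{y_i(y_j+y_l)}{y_jy_lA_i}\,.
$$

\subsection{Four and more points}
Let $K$ be an algebraic closure of $\CC(z_1,\dots,z_k,\lambda)$, with the derivation $\p=\p/\p\lambda$.

\begin{thm}\label{thmorder}
Let $k\geq4$, and let $\varphi$ be $\varphi_k$ or any of its components. Then $\varphi$ is annihilated by a non-zero element of $K[\p]$. Whenever $L_1\cdots L_s\,\varphi=0$ with non-zero $L_i\in K[\p]$, one of the $L_i$ has order at least $\lfloor k/2\rfloor$.
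\end{thm}

Call a function \emph{Liouvillian} if it lies in a field obtained from $\CC(z,\lambda)$ by successively adjoining algebraic elements, primitives with respect to $\lambda$, and exponentials of such primitives. Arbitrary functions of $z$ are allowed, since they are primitives of zero. All elementary functions are Liouvillian, and so are all multiple polylogarithms with algebraic arguments.

\begin{cor}\label{corelem}
The function $\varphi_k$ is elementary if and only if $k\leq3$. For $k\geq4$, neither $\varphi_k$ nor any of its components is Liouvillian.
\end{cor}

\noindent The proofs are in Section~\ref{secorder}. The obstruction is a hypergeometric function ${}_mF_{m-1}$ with $m=\lfloor k/2\rfloor$. For $\varphi^{(1,1,1,1)}$ it is the complete elliptic integral of the first kind.

\subsection{Organization of the paper}
Section~\ref{sectree} derives the tree formula from the cyclic trace formula for cumulants. Section~\ref{secthree} treats $k=3$, and Section~\ref{secorder} treats $k\geq4$. Section~\ref{secrem} contains some comments.

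\section{From cyclic traces to trees}\label{sectree}

\subsection{An identity for sums over orderings}
Let $w_i$ and $q_{ij}$ ($i\neq j$) be independent variables. For a simple graph $\Gamma$ on a finite non-empty set $V$ of integers, put
$$
F(\Gamma)=\sum_{\tau}\ \prod_{l=1}^{|V|-1}\frac1{w_{\tau(l+1)}-w_{\tau(l)}}
\prod_{\substack{\{i,j\}\in\Gamma\\ i\text{ precedes }j\text{ in }\tau}}q_{ij}\,,
$$
where $\tau$ runs over the linear orderings of $V$.

\begin{lemma}\label{lemtree}
With $T$ running over the spanning trees of $\Gamma$, and $u_{ij}$ as in Definition~\ref{defU},
\begin{equation}\label{treeid}
F(\Gamma)=\sum_T\ \prod_{\{i,j\}\in T}\frac{q_{ij}-q_{ji}}{w_j-w_i}
\prod_{\substack{\{i,j\}\in\Gamma\setminus T\\ u_{ij}=1}}q_{ij}\,.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the number of edges. If $|V|=1$, both sides equal~$1$. If $|V|>1$ and $\Gamma$ has no edges, we must show that $F(\Gamma)=0$. Fix $x\in V$ and an ordering $\tau(1),\dots,\tau(s)$ of the other vertices. Inserting $x$ at the beginning, in the $l$-th gap, or at the end multiplies the term of $\tau$ by
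$$
\frac1{w_{\tau(1)}-w_x}\,,\qquad \frac1{w_x-w_{\tau(l)}}+\frac1{w_{\tau(l+1)}-w_x}\,,\qquad\frac1{w_x-w_{\tau(s)}}\,,
$$
respectively. These factors add up to zero.

Now let $e=\{a,b\}$, $a<b$, be the smallest edge of $\Gamma$. Then
$$
F(\Gamma)=q_{ab}F(\Gamma-e)+(q_{ba}-q_{ab})F',
$$
where $F'$ is the part of $F(\Gamma-e)$ in which $b$ precedes $a$. For such an ordering, $w_a-w_b$ is the sum of the differences $w_{\tau(l+1)}-w_{\tau(l)}$ over the gaps between $b$ and $a$. Each such gap cuts $V$ into an initial segment $V''\ni b$ and a final segment $V'\ni a$. Hence
$$
F(\Gamma)=q_{ab}F(\Gamma-e)+\frac{q_{ab}-q_{ba}}{w_b-w_a}
\sum_{\substack{V=V'\sqcup V''\\ a\in V',\ b\in V''}}F(\Gamma|_{V'})\,F(\Gamma|_{V''})
\prod_{\substack{\{i,j\}\in\Gamma-e\\ i\in V'',\ j\in V'}}q_{ij}\,.
$$
The right side of \eqref{treeid} obeys the same recursion. If $e\notin T$, then $u_{ab}=1$. If $e\in T$, removing $e$ leaves two trees with vertex sets $V'\ni a$ and $V''\ni b$. The cycle of any other edge joining these sets contains $e$, which runs from $a$ to $b$, so that edge runs from $V''$ to $V'$.
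\end{proof}

\subsection{Correlators of exponentials}
Let $\EE$ denote the expectation over a standard real Gaussian variable $x$, and let $p_n(x)=x^n/\sqrt{n!}+\cdots$ be the orthonormal Hermite polynomials. We also write $|n\rangle$ for $p_n$. Let $\Pi_N$ be the projector onto the span of $p_0,\dots,p_{N-1}$, and identify each function of $x$ with the operator of multiplication by it.

For a polynomial $h$, the mean of $\det h(H)$ is the determinant of $\Pi_Nh\Pi_N$ on the image of $\Pi_N$. Take $h=\prod_j(1+t_jh_j)$ and extract the coefficient of $t_1\cdots t_k$ in the logarithm. This gives the standard formula (cf.~\cite{So})
\begin{equation}\label{cum}
\Bigl\langle\prod_{j=1}^k\tr h_j(H)\Bigr\rangle_{\rm conn}
=\sum_{(V_1,\dots,V_\ell)}(-1)^{\ell-1}\tr\bigl(h_{V_1}\Pi_N\cdots h_{V_\ell}\Pi_N\bigr)\,,
\qquad h_V=\prod_{j\in V}h_j\,.
\end{equation}
The sum is over the set partitions of $\{1,\dots,k\}$ with a cyclic order on the blocks.

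As in \cite{IZ,Ok}, we write $x=X_++X_-$, where $X_\pm$ are the raising and lowering operators of the harmonic oscillator and $[X_-,X_+]=1$. Introduce formal variables $\mu_j$ and put
$$
\xi_j=\mu_jw_j\,,\qquad \eta_j=\mu_j/w_j\,.
$$
The symbol $\CT$ denotes the constant term in $w_1,\dots,w_k$.

\begin{prop}\label{propexp}
As formal power series in $\lambda,\mu_1,\dots,\mu_k$,
\begin{equation}\label{expformula}
\sum_{N\geq1}\lambda^N\Bigl\langle\prod_{j=1}^k\tr e^{\mu_jH}\Bigr\rangle_{\rm conn}
=\frac\lambda{(1-\lambda)^2}\sum_T\int_T\CT\Bigl[e^{\eta^{\top}M\xi/2}\prod_{j=2}^k\bigl(\mu_j\mu_{p(j)}+\xi_j\eta_{p(j)}\bigr)\Bigr].
\end{equation}
\end{prop}

\begin{proof}
Put $h_j=e^{\mu_jx}$, and denote the cumulant by $W(N)$, with $W(0)=0$. Each coefficient of $h_j$ is a band matrix, so the sums of matrix elements below are finite in each degree in~$\mu$.

List every block in \eqref{cum} in increasing order. A cyclically ordered partition then becomes a cyclic ordering of $1,\dots,k$ together with a set of gaps containing all the descents. Therefore
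$$
W(N)=-\sum_{\sigma\in S_k,\ \sigma(1)=1}\tr\bigl(h_{\sigma(1)}Q_1\cdots h_{\sigma(k)}Q_k\bigr)\,,\qquad Q_l=\chi_l-\Pi_N\,.
$$
Here $\chi_l=1$ if $\sigma(l)<\sigma(l+1)$ and $\chi_l=0$ otherwise, with $\sigma(k+1)=1$.

To compute $W(N+1)-W(N)$, replace $\Pi_N$ by $\Pi_{N+1}=\Pi_N+|N\rangle\langle N|$ in $Q_k,Q_{k-1},\dots,Q_1$, one factor at a time. Each difference cuts the cycle at one gap, and we get
\begin{equation}\label{diff}
W(N+1)-W(N)=\sum_{\tau\in S_k}\langle N|\,h_{\tau(1)}Q'_1h_{\tau(2)}\cdots Q'_{k-1}h_{\tau(k)}\,|N\rangle\,.
\end{equation}
Now $Q'_l=\chi_l-\Pi_{N+1}$ if the gap $l$ lies to the left of the label $1$, and $Q'_l=\chi_l-\Pi_N$ if it lies to the right; $\chi_l$ refers to $\tau$.

Let $\Lambda_j=\xi_jX_++\eta_jX_-$. Then $\langle n|e^{\Lambda_j}|n'\rangle=w_j^{n-n'}\langle n|h_j|n'\rangle$. So in $\langle N|e^{\Lambda_{\tau(1)}}\cdots e^{\Lambda_{\tau(k)}}|N\rangle$ the term with intermediate states $|N+m_l\rangle$ acquires the factor $\prod_l\omega_l^{-m_l}$, where $\omega_l=w_{\tau(l)}/w_{\tau(l+1)}$. Inserting $\chi_l-\Pi_N$ in the gap $l$ thus amounts to multiplying, under the sign $\CT$, by
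$$
\sum_{m\geq0}\omega_l^m\quad\text{if }\chi_l=1\,,\qquad -\sum_{m<0}\omega_l^m\quad\text{if }\chi_l=0\,.
$$
In both cases this is the expansion of $w_{\tau(l+1)}/(w_{\tau(l+1)}-w_{\tau(l)})$ in the domain $|w_1|<\dots<|w_k|$, which does not depend on $\tau$. For $\Pi_{N+1}$ the numerator becomes $w_{\tau(l)}$. The product of all the numerators is $w_2\cdots w_k$.

The commutators $s_{ij}=[\Lambda_i,\Lambda_j]=\eta_i\xi_j-\eta_j\xi_i$ are scalars. By the Baker--Campbell--Hausdorff formula, \eqref{diff} becomes
\begin{equation}\label{diff2}
W(N+1)-W(N)=\CT\bigl[w_2\cdots w_k\,F(\Gamma)\,\langle N|e^{\Lambda_1+\dots+\Lambda_k}|N\rangle\bigr]\,,
\end{equation}
where $\Gamma$ is the complete graph and $q_{ij}=e^{s_{ij}/2}$. Apply Lemma~\ref{lemtree}, and attach the factor $w_j$ to the edge from $j$ to $i=p(j)$. We have
$$
w_j\,\frac{q_{ij}-q_{ji}}{w_j-w_i}=(\mu_j\mu_i+\xi_j\eta_i)\cdot\frac12\int_{-1}^1e^{us_{ij}/2}\,du\,,
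\qquad \sum_{i<j}u_{ij}s_{ij}=\sum_{i,j}\eta_iu_{ij}\xi_j\,.
$$
Finally, with $\zeta=(\sum\eta_i)(\sum\xi_j)$, normal ordering gives
$$
\sum_{N\geq0}\lambda^N\langle N|e^{\Lambda_1+\dots+\Lambda_k}|N\rangle
=e^{\zeta/2}\sum_{N,s\geq0}\binom Ns\frac{\lambda^N\zeta^s}{s!}=\frac{e^{c\zeta/2}}{1-\lambda}\,.
$$
Multiplying \eqref{diff2} by $\lambda^{N+1}/(1-\lambda)$ and summing over $N\geq0$ yields \eqref{expformula}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmtree} and Corollary~\ref{corcoef}}
Expand the product in \eqref{expformula}, and let $S$ be the set of edges at which the term $\mu_j\mu_{p(j)}$ is chosen. Among the monomials in $\xi,\eta$, the operation $\CT$ keeps only those of the form $\xi^n\eta^n=\mu^{2n}$. Hence the terms of parity $\ve$ come from the set $S$ used in \eqref{ab}. Since $\mu_j^2=\xi_j\eta_j$, the corresponding term of the product is $\mu^\ve\xi^\alpha\eta^\beta$. For $a=2n+\ve$ we obtain
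\begin{equation}\label{coef2}
\sum_{N\geq1}W_a(N)\lambda^N=\frac{\lambda}{(1-\lambda)^2}\;a!\,\sum_T\int_T\,[\xi^n\eta^n]\ \xi^\alpha\eta^\beta e^{\eta^{\top}M\xi/2}\,,
\end{equation}
where $\xi,\eta$ are now independent variables. We have $|n-\alpha|=|n-\beta|=|a|/2-k+1$, so expanding the exponential gives \eqref{coef}.

Since $a!/\prod_j\nu(a_j)=2^{|n|}n!$, formula \eqref{main} follows from \eqref{coef2} and this form of MacMahon's master theorem:
$$
\sum_n(2y)^nn!\;[\xi^n\eta^n]\ \xi^\alpha\eta^\beta e^{\eta^{\top}M\xi/2}=\frac{\per G[\alpha|\beta]}{\Delta}\,.
$$
To check it, take small $y_j>0$. The left side is the mean of $\xi^\alpha\eta^\beta e^{\eta^{\top}M\xi/2}$ for independent complex Gaussian variables $\xi_j$ of variance $2y_j$, with $\eta_j=\overline{\xi_j}$. The exponential multiplies the total mass by $1/\Delta$, and changes the pairing of $\xi_i$ with $\eta_j$ to $2(Y^{-1}-M)^{-1}_{ij}=G_{ij}$. Wick's formula gives the permanent. \qed

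\section{Evaluation of the three-point function}\label{secthree}

In this section we prove Theorem~\ref{thmthree}. We take the $y_j$ small and positive, and put $P=y_1y_2y_3$.

\subsection{Reduction to a hexagon}
Let $v=(u_{23},u_{31},u_{12})$. The three trees correspond to the three faces $v_i=1$ of the cube $[-1,1]^3$. For a vector field $Z$, let $\Phi(Z)$ be the sum over $i$ of the averages of $Z_i$ on the face $v_i=1$. This is one quarter of the flux of $Z$ through the three faces.

On the $i$-th face, the permanent in \eqref{main} equals $G_{i1}$ for $\ve=(0,1,1)$, and $G_{21}G_{3i}+G_{31}G_{2i}$ for $\ve=(0,0,0)$. Regard $G$ and $\Delta$ as functions of an arbitrary matrix $M$. Then $2\,\p G_{3i}/\p M_{12}=G_{31}G_{2i}$ and $2\,\p\Delta^{-1}/\p M_{12}=G_{21}/\Delta$. Thus
\begin{equation}\label{flux}
\varphi^{(0,1,1)}=\frac{\lambda\,z_2z_3}{(1-\lambda)^2}\,\Phi\Bigl(\frac{G\be_1}\Delta\Bigr)\,,\qquad
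\varphi^{(0,0,0)}=\frac{2\lambda}{(1-\lambda)^2}\,\Phi\Bigl(\frac{\p}{\p M_{12}}\frac{G^{\top}\be_3}\Delta\Bigr)\,.
\end{equation}

Write $(Y^{-1}-M)x=Rx-x\times v$ with $R$ symmetric, and put $g=R^{-1}$. For any such $R$, direct multiplication gives
$$
\Delta=P\,(\det R+v\cdot Rv)\,,\qquad \adj(Y^{-1}-M)\,x=(\det R)\,gx+(v\cdot x)\,v+x\times Rv\,.
$$
Since $\nabla\Delta=2PRv$, it follows that
\begin{equation}\label{curl}
\frac{G\be_r}\Delta=\curl\frac{g\be_r\times v+\be_r}\Delta\,,\qquad
\frac{G^{\top}\be_r}\Delta=\curl\frac{g\be_r\times v-\be_r}\Delta\,.
\end{equation}

The boundary of the three faces is a hexagon. For each cyclic permutation $(i,j,l)$ of $(1,2,3)$ it has the oriented edge
$$
v_i=t\,,\quad v_j=-1\,,\quad v_l=1\qquad(t\text{ from }-1\text{ to }1)\,.
$$
The other three oriented edges are the images of these under $v\mapsto-v$. This map preserves the form $(g\be_r\times v)\cdot dv/\Delta$ and changes the sign of $dv_r/\Delta$. Let $\Delta_i(t)$ be the restriction of $\Delta$ to the $i$-th edge, and let $h_{ir}=g_{jr}+g_{lr}$. Stokes' theorem gives
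\begin{equation}\label{stokes}
\Phi\Bigl(\frac{G\be_r}\Delta\Bigr)=\Phi\Bigl(\frac{G^{\top}\be_r}\Delta\Bigr)
=\sum_{i=1}^3\frac{h_{ir}}2\int_{-1}^1\frac{dt}{\Delta_i(t)}\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thmthree}}
For the actual matrix $M$, we get $R$ from $Y^{-1}$ by subtracting $c$ from every entry. Hence $P\det R=\delta$, $g=Y+c\,yy^{\top}/\delta$, and
$$
\Delta_i(t)=A_i+B_it^2\,,\qquad h_{ii}=\frac{y_i(b_i-\delta)}\delta\,,\qquad h_{ir}=\frac{y_rb_i}\delta\quad(r\neq i)\,.
$$
Now \eqref{mixed} follows from \eqref{flux} and \eqref{stokes} with $r=1$.

For \eqref{even}, write $\p/\p M_{12}=D+\frac12\,\p/\p v_3$. Here $D$ differentiates with respect to $R$, in the direction $-\frac12(\be_1\be_2^{\top}+\be_2\be_1^{\top})$.

The derivative in $v_3$ contributes nothing. Indeed, by \eqref{curl} its contribution is a multiple of the integral over the hexagon of
$$
\frac{\p}{\p v_3}\Bigl(\frac{g\be_3\times v}\Delta\Bigr)\cdot dv-\frac{\p\Delta^{-1}}{\p v_3}\,dv_3\,.
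$$
The first form changes sign under $v\mapsto-v$. The second integrates to zero because $\Delta_3(1)=\Delta_3(-1)$.

It remains to apply $2D$ to \eqref{stokes} with $r=3$. We have
$$
2Dh_{i3}=g_{23}h_{i1}+g_{13}h_{i2}\,,\qquad D\Delta=-y_1y_2\,(c+y_3v_1v_2)\,.
$$
The product $v_1v_2$ is odd in $t$ on the first two edges, and equals $-1$ on the third. Put $I'_i=\int_0^1\Delta_i(t)^{-2}dt$. The edges $i=1,2$ contribute
$$
\frac{cP}{\delta^2}\bigl[(2b_i-\delta)I_i+2\delta b_iI'_i\bigr]\,.
$$
Since $(c-y_3)(y_1+y_2)=b_3-A_3$, the third edge contributes
$$
\frac{cP}{\delta^2}\bigl[2b_3I_3+2\delta(b_3-A_3)I'_3\bigr]\,.
$$
Integrating the derivative of $t/\Delta_i(t)$ gives $2A_iI'_i=I_i+1/\Omega$. Substituting this and adding the three contributions, we obtain \eqref{even}. \qed

\section{The hypergeometric obstruction}\label{secorder}

Let $k\geq4$ and $m=\lfloor k/2\rfloor$. The coefficients of $\varphi^\ve$ as a series in $\lambda$ are transcendental functions of $z$. We first isolate a series whose coefficients are rational in $z$ and which satisfies the same differential equations. We then degenerate it to a hypergeometric series.

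\subsection{The coefficients for fixed $N$}
Put
$$
f_j(x)=\sum_{n\geq0}\frac{(z_jx)^{2n+1}}{(2n+1)!!}=e^{y_jx^2/2}\int_0^{z_jx}e^{-s^2/2}\,ds\,.
$$
The terms with some $a_j=0$ do not contribute to $\varphi^\ve$. So the coefficient of $\lambda^N$ in $\varphi^\ve$ is given by \eqref{cum} with
\begin{equation}\label{hj}
h_j=(z_jx)^{1-\ve_j}f_j\,.
\end{equation}
The series for $f_j$ is dominated by $\sqrt{\pi/2}\;e^{|y_j|x^2/2}$, which justifies the summation when $\sum|y_j|<1$.

For $V\subset\{1,\dots,k\}$ set
$$
\sigma_V=\sum_{j\in V}y_j\,,\qquad J_V(s)=\EE\Bigl[x^s\prod_{j\in V}f_j\Bigr]\,,\qquad J_V=J_V(0)\,.
$$
The function $J_V(s)$ is holomorphic where $\sum_{j\in V}|y_j|<1$, and it vanishes unless $s+|V|$ is even. Since $f_j'=y_jxf_j+z_j$, integration by parts gives
\begin{equation}\label{ibp}
(1-\sigma_V)\,J_V(s+1)=s\,J_V(s-1)+\sum_{j\in V}z_j\,J_{V\setminus\{j\}}(s)\,.
\end{equation}
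Hence $J_V(s)$ is a $\CC(z)$-linear combination of $1$ and the $J_C$, where $C$ runs over the non-empty subsets of $V$ of even size. By \eqref{cum}, every coefficient of $\varphi^\ve$ is a $\CC(z)$-linear combination of square-free monomials in these $J_C$.

\begin{lemma}\label{lemind}
The square-free monomials in the $J_C$, with $|C|$ even and positive, are linearly independent over $\CC(z)$.
\end{lemma}

\begin{proof}
Suppose not. Take a non-trivial relation with polynomial coefficients that involves as few of the $J_C$ as possible. Let $C$ be maximal under inclusion among the sets that occur. The relation reads $R_1J_C+R_0=0$, where $R_0$ and $R_1$ involve only sets not containing $C$. By minimality, $R_1$ is not the zero function.

Let $z^0$ be the point with $z^0_j=|C|^{-1/2}$ for $j\in C$ and $z^0_j=0$ otherwise. Then $R_0$ and $R_1$ are holomorphic in a convex domain containing $0$ and $z^0$. Consider real points $z^1$ near $z^0$ with $\sigma_C(z^1)=1$. The segments from $0$ to these points cover an open subset of $\mathbb R^k$, so we can choose $z^1$ with $R_1(sz^1)\not\equiv0$. Then $J_C(sz^1)$ extends meromorphically to $s=1$. But
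$$
J_C(sz^1)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-(1-s^2)x^2/2}\prod_{j\in C}\Bigl(\int_0^{sz^1_jx}e^{-u^2/2}du\Bigr)dx
\ \sim\ \frac{(\pi/2)^{|C|/2}}{\sqrt{1-s^2}}\qquad(s\uparrow1)
$$
by rescaling $x$ and dominated convergence. This is a contradiction.
\end{proof}

Since $|\ve|$ is even, we can relabel the variables so that $\ve_{2i-1}=\ve_{2i}$ for $i\leq m$, and $\ve_k=0$ if $k$ is odd. Put
$$
C_i=\{2i-1,2i\}\,,\qquad \kappa_i=1-\ve_{2i}\,,\qquad \kappa=\kappa_1+\dots+\kappa_m\,.
$$
By Lemma~\ref{lemind}, the coefficient of $J_{C_1}\cdots J_{C_m}$ in $\varphi^\ve$ is a well-defined series
$$
\psi=\sum_{N\geq1}\psi_N(z)\,\lambda^N\in\CC(z)[[\lambda]]\,.
$$
A linear differential equation in $\lambda$ over $\CC(z,\lambda)$ amounts to a system of $\CC(z)$-linear relations between Taylor coefficients. Therefore
\begin{equation}\label{same}
L\in\CC(z,\lambda)[\p]\,,\quad L\varphi^\ve=0\qquad\Longrightarrow\qquad L\psi=0\,.
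\end{equation}

\subsection{A degeneration}
Choose series $z_1(t),\dots,z_k(t)\in\CC[[t]]$, algebraically independent over $\CC$, with
$$
z_j(t)=(1-t/2)/\sqrt2+O(t^2)\,.
$$
This is possible because $\CC((t))$ has infinite transcendence degree over $\CC(t)$. The substitution $z=z(t)$ embeds $\CC(z)$ in $\CC((t))$, and it gives $1-\sigma_{C_i}=t+O(t^2)$.

\begin{lemma}\label{lemlimit}
For each $n\geq0$ the series $t^{mn+\kappa}\psi_{n+1}(z(t))$ lies in $\CC[[t]]$. Its constant term is
$$
\gamma\,\rho^n\prod_{i=1}^m\frac{(\kappa_i+\frac12)_n}{n!}\,,
$$
where $(\;)_n$ is the rising factorial, $\gamma\neq0$ is independent of $n$, and $\rho$ equals $2^m$ for even $k$ and $3\cdot2^m$ for odd $k$.
\end{lemma}

\begin{proof}
Take $N=n+1$. Each block $V$ in \eqref{cum} supplies the matrix $\bigl(\EE[p_ap_bh_V]\bigr)_{a,b=0}^n$, whose entries have degree at most one in the $J_C$ with $C\subset V$. So a partition contributes to $\psi_N$ only if $C_1,\dots,C_m$ lie in $m$ different blocks. Three kinds of blocks can occur.

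\emph{The block $C_i$.} By \eqref{ibp}, the coefficient of $J_{C_i}$ in $J_{C_i}(2s)$ is $(2s-1)!!\,(1-\sigma_{C_i})^{-s}$. Take the coefficient of $J_{C_i}$ in the matrix and multiply it by $t^{n+\kappa_i}$. By \eqref{hj}, the result is regular at $t=0$. There its only non-zero entry is in position $(n,n)$, and equals
$$
\gamma_i(n)=2^{-\kappa_i}\frac{(2n+2\kappa_i-1)!!}{n!}=2^{n-\kappa_i}\frac{(\kappa_i+\frac12)_n}{n!}\,.
$$

\emph{The block $C_i\cup\{k\}$, for odd $k$.} Let $r_s$ be the coefficient of $J_{C_i}$ in $J_{C_i\cup\{k\}}(2s+1)$. By \eqref{ibp},
$$
(1-\sigma_{C_i}-y_k)\,r_s=2s\,r_{s-1}+z_k\,(2s-1)!!\,(1-\sigma_{C_i})^{-s}\,.
$$
Induction gives $z_kr_s=-(2s-1)!!\,t^{-s}(1+O(t))$. As $h_k=z_kxf_k$, we get the same limiting matrix as before, with the opposite sign.

\emph{The block $\{k\}$, for odd $k$.} The matrix is rational in $z_k$ and regular at $y_k=\frac12$. By \eqref{known},
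$$
\sum_{n\geq0}\lambda^n\,\EE[p_n^2(1+h_k)]=\frac1{(1-\lambda)(1-cy_k)}\,,
$$
which equals $2/(1-3\lambda)$ at $y_k=\frac12$. So the $(n,n)$ entry at $t=0$ is $2\cdot3^n-1$.

There are $(\ell-1)!$ cyclic orders on $\ell$ blocks. For even $k$ the constant term is therefore $(-1)^{m-1}(m-1)!\prod_i\gamma_i(n)$. For odd $k$ it is
$$
\bigl[(-1)^mm!\,(2\cdot3^n-1)-m\,(-1)^{m-1}(m-1)!\bigr]\prod_i\gamma_i(n)=(-1)^m\,2\,m!\;3^n\prod_i\gamma_i(n)\,.
$$
The lemma follows.
\end{proof}

Let $K_0$ be the algebraic closure of $\CC(\lambda)$ in the field $\mathcal P$ of Puiseux series in $\lambda$. Put
$$
\mathcal F(\lambda)={}_mF_{m-1}\bigl(\kappa_1+\tfrac12,\dots,\kappa_m+\tfrac12;\,1,\dots,1;\,\rho\lambda\bigr)\,.
$$

\begin{lemma}\label{lemirr}
The module $K_0[\p]\,\mathcal F$ is simple, of dimension $m$ over $K_0$.
\end{lemma}

\begin{proof}
The series $\mathcal F$ is annihilated by $\theta^m-\rho\lambda\prod_i(\theta+\kappa_i+\frac12)$, where $\theta=\lambda\p$. We show that this operator is irreducible over $K_0$. Let $\mathcal G$ be its differential Galois group over $\CC(\lambda)$. The group over $K_0$ is the identity component $\mathcal G^0$, so we must show that $\mathcal G^0$ acts irreducibly on the solutions (see \cite[Chapters 1 and 2]{PS}).

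A hypergeometric equation has irreducible monodromy when no upper parameter is congruent modulo $\mathbb Z$ to a lower parameter or to $1$ \cite[Proposition 3.3]{BH}. This holds here, so $\mathcal G$ acts irreducibly. Its normal subgroup $\mathcal G^0$ then acts completely reducibly, by Clifford's theorem.

All exponents at $\lambda=0$ are zero, and the solutions that are single-valued near $0$ form a one-dimensional space. So the local monodromy at $0$ is a single unipotent Jordan block. In characteristic zero, every unipotent element of $\mathcal G$ lies in $\mathcal G^0$. Hence the representation of $\mathcal G^0$ is indecomposable, and therefore irreducible.
\end{proof}

\subsection{Proof of Theorem~\ref{thmorder}}
Consider a rational function of $(u,z,\lambda)$ that is regular for $u$ in a cube and $(z,\lambda)$ near $0$. Its integral over the cube satisfies a non-zero linear differential equation in $\lambda$ over $\CC(z,\lambda)$. This is the closure of holonomic functions under definite integration \cite{Li,Ze}. The first assertion thus follows from Theorem~\ref{thmtree}.

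For the second, let $d\geq1$. Say that $f$ has \emph{type $d$} over a differential field $E$ if $f$ is annihilated by a product of non-zero operators in $E[\p]$ of orders at most $d$. Equivalently, $E[\p]f$ is finite-dimensional and its composition factors have dimensions at most $d$. The elements of type $d$ form an $E[\p]$-module. Moreover, if $Lf$ has type $d$ for some non-zero $L$ of order at most $d$, then so has $f$.

Suppose that $\varphi$ has type $d=m-1$ over $K$.

\emph{Step 1: passage to $\psi$.} Take a product of operators annihilating $\varphi$, as in the definition. Let $L$ be the monic least common left multiple of its finitely many conjugates over $\CC(z,\lambda)$. Then $L$ has coefficients in $\CC(z,\lambda)$ and annihilates $\varphi$. The module $K[\p]/K[\p]L$ embeds in the direct sum of the modules of the conjugates. So $L$ is again a product of operators over $K$ of orders at most $d$.

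If $\varphi=\varphi_k$, changing the signs of the $z_j$ in $L$ shows that all the functions $\varphi_k(\pm z_1,\dots,\pm z_k;\lambda)$ have type $d$. Then so have the components. We may therefore assume that $\varphi=\varphi^\ve$. By \eqref{same}, $L\psi=0$.

\emph{Step 2: substitution.} The map $z\mapsto z(t)$, $\lambda\mapsto t^m\lambda$ embeds $\CC(z,\lambda)$ in $\CC(\lambda)((t))$ and turns $\p$ into $t^{-m}\p$. It extends to an embedding of $K$ in the algebraically closed field $\widehat K$ of Puiseux series in $t$ over $K_0$. The extension is still compatible with the derivations, because a derivation extends uniquely to an algebraic extension. Hence
$$
\Psi=\sum_{n\geq0}t^{mn+\kappa}\,\psi_{n+1}(z(t))\,\lambda^n=t^{\kappa-m}\lambda^{-1}\,\psi(z(t);t^m\lambda)
$$
is annihilated by a product of non-zero operators in $\widehat K[\p]$ of orders at most $d$. By Lemma~\ref{lemlimit}, $\Psi\in\CC[[\lambda,t]]$ and $\Psi|_{t=0}=\gamma\mathcal F$.

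\emph{Step 3: the limit $t\to0$.} Let $f$ be a Puiseux series in $t$ over $\mathcal P$, and let $\Lambda\in\widehat K[\p]$ be non-zero of order at most $d$. We claim that if all coefficients of $\Lambda f$ have type $d$ over $K_0$, then so have all coefficients of $f$.

After multiplying by powers of $t$, we may write $f=\sum_{j\geq0}f_{(j)}t^{j/q}$ and $\Lambda=\sum_{j\geq0}\Lambda_{(j)}t^{j/q}$. Here $\Lambda_{(j)}\in K_0[\p]$, and $\Lambda_{(0)}$ is non-zero of order at most $d$. Then
$$
\Lambda_{(0)}f_{(j)}=(\Lambda f)_{(j)}-\sum_{i=1}^j\Lambda_{(i)}f_{(j-i)}\,,
$$
and the claim follows by induction on $j$.

Apply the claim to the factors of the product in Step 2, from left to right. We conclude that every coefficient of $\Psi$ as a series in $t$ has type $m-1$ over $K_0$. In particular this holds for $\gamma\mathcal F$, which contradicts Lemma~\ref{lemirr}. \qed

\subsection{Proof of Corollary~\ref{corelem}}
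For $k\leq3$ the function $\varphi_k$ is elementary, by Example~\ref{ex} and Theorem~\ref{thmthree}.

For $k\geq4$ we use the following theorem of Rosenlicht \cite{Ro}. If a homogeneous linear differential equation over a differential field of characteristic zero has a non-zero solution in a Liouvillian extension, then its Riccati equation has a solution algebraic over that field.

Suppose that $\varphi$, which is $\varphi_k$ or a component, is Liouvillian. By Theorem~\ref{thmorder}, $L\varphi=0$ for some non-zero $L\in K[\p]$. Since $K$ is algebraically closed, Rosenlicht's theorem gives $L=L'(\p-r)$ with $r\in K$. The function $(\p-r)\varphi$ is Liouvillian, and it is annihilated by $L'$, which has smaller order. Repeating the argument until we reach the zero function, we find a product of first-order operators that annihilates $\varphi$. This contradicts Theorem~\ref{thmorder}, since $\lfloor k/2\rfloor\geq2$. \qed

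\section{Further remarks}\label{secrem}

\subsection{The geometry of the tree identity}
Lemma~\ref{lemtree} is an algebraic form of two classical computations of the Laplace transform of a graphical zonotope. The left side is Brion's sum over the vertices \cite{Br}. The right side comes from a tiling by parallelepipeds, one for each spanning tree \cite{Sh}. Related sums over orderings occur in the tree formula for graviton amplitudes \cite{NSVW} and in Buryak's formula for intersection numbers on moduli spaces of curves \cite{Bu}.

\subsection{Positivity and genus zero}
The entries of $M$ are $(c-1)+(1+u_{ij})$ with $1+u_{ij}\geq0$, and
$$
\frac{\lambda\,(c-1)^s}{(1-\lambda)^2}=2^s\sum_{N\geq1}\binom N{s+1}\lambda^N .
$$
So \eqref{coef} expands $W_a(N)$ in binomial coefficients with no cancellation, as the original Harer--Zagier formula does for $k=1$. The leading coefficient is the number of planar gluings. For $|a|/2\geq k-1$ and any number of odd polygons, it equals
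$$
\frac{a!}{|a|/2-k+2}\,\sum_T\frac1{(n-\alpha)!\,(n-\beta)!}\,.
$$

\subsection{The exact order}
The proof of Theorem~\ref{thmorder} uses only a degeneration of the series $\psi$, and we do not claim that the bound $\lfloor k/2\rfloor$ is sharp. It would be interesting to determine the differential Galois group of $\varphi_k$ for generic $z$.

\begin{thebibliography}{99}

\bibitem{BE} M.~Berg\`ere, B.~Eynard, Determinantal formulae and loop equations. arXiv:0901.3273.

\bibitem{BH} F.~Beukers, G.~Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$. Invent. Math. {\bf 95} (1989), 325--354.

\bibitem{BrH} E.~Br\'ezin, S.~Hikami, Intersection theory from duality and replica. Comm. Math. Phys. {\bf 283} (2008), 507--521.

\bibitem{Br} M.~Brion, Points entiers dans les poly\`edres convexes. Ann. Sci. \'Ecole Norm. Sup. {\bf 21} (1988), 653--663.

\bibitem{Bu} A.~Buryak, Double ramification cycles and the $n$-point function for the moduli space of curves. Mosc. Math. J. {\bf 17} (2017), 1--13.

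\bibitem{BDKS} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, Explicit closed algebraic formulas for Orlov--Scherbin $n$-point functions. arXiv:2008.13123.

\bibitem{Ch} A.~C.~S.~Chan, Enumeration of tree-like maps with arbitrary number of vertices. arXiv:1702.02723.

\bibitem{DY} B.~Dubrovin, D.~Yang, Generating series for GUE correlators. Lett. Math. Phys. {\bf 107} (2017), 1971--2012.

\bibitem{GS} I.~P.~Goulden, W.~Slofstra, Annular embeddings of permutations for arbitrary genus. J. Combin. Theory Ser.~A {\bf 117} (2010), 272--288.

\bibitem{HZ} J.~Harer, D.~Zagier, The Euler characteristic of the moduli space of curves. Invent. Math. {\bf 85} (1986), 457--485.

\bibitem{IZ} C.~Itzykson, J.-B.~Zuber, Matrix integration and combinatorics of modular groups. Comm. Math. Phys. {\bf 134} (1990), 197--207.

\bibitem{Li} L.~Lipshitz, $D$-finite power series. J. Algebra {\bf 122} (1989), 353--373.

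\bibitem{MO} A.~Morozov, K.~Okuyama, Group character averages via a single Laguerre. arXiv:2602.16088.

\bibitem{MPS} A.~Morozov, A.~Popolitov, Sh.~Shakirov, Quantization of Harer--Zagier formulas. arXiv:2008.09577.

\bibitem{MS1} A.~Morozov, Sh.~Shakirov, Exact 2-point function in Hermitian matrix model. JHEP {\bf 12} (2009), 003.

\bibitem{MS2} A.~Morozov, Sh.~Shakirov, From Brezin--Hikami to Harer--Zagier formulas for Gaussian correlators. arXiv:1007.4100.

\bibitem{NSVW} D.~Nguyen, M.~Spradlin, A.~Volovich, C.~Wen, The tree formula for MHV graviton amplitudes. JHEP {\bf 07} (2010), 045.

\bibitem{Ok} K.~Okuyama, Connected correlator of 1/2 BPS Wilson loops in $\mathcal N=4$ SYM. arXiv:1808.10161.

\bibitem{PS} M.~van der Put, M.~F.~Singer, Galois Theory of Linear Differential Equations. Springer, Berlin, 2003.

\bibitem{Ro} M.~Rosenlicht, An analogue of l'Hospital's rule. Proc. Amer. Math. Soc. {\bf 37} (1973), 369--373.

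\bibitem{Sh} G.~C.~Shephard, Combinatorial properties of associated zonotopes. Canad. J. Math. {\bf 26} (1974), 302--321.

\bibitem{So} A.~Soshnikov, The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities. Ann. Probab. {\bf 28} (2000), 1353--1370.

\bibitem{Ze} D.~Zeilberger, A holonomic systems approach to special functions identities. J. Comput. Appl. Math. {\bf 32} (1990), 321--368.

\end{thebibliography}

\end{document}
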